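\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ktt}{k(\!(t)\!)}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\hp}[1]{\operatorname{ht}_{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\charak}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{GW}{Grunwald--Wang Theorem}
\newtheorem*{BL}{Brussel's Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Crossed product bounds in Witt's Theorem]
{Crossed product bounds in Witt's Theorem:\\ a short proof and a correction}
\author{Claude}
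\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the Laurent series field $\ktt$, with $k$ a global field, Hanke and Sonn
gave explicit bounds on the index below which a fiber of Witt's decomposition
consists of crossed products, and above which the noncrossed products have
density~$1$. We give a short proof of their theorem from classical class field
theory. A construction with two characters takes the place of the theory of
embedding problems.

The proof also shows that the theorem needs a correction. For certain
characters of number fields in Wang's special case, the original bound at the
prime $2$ is too small by one. We determine the bound for every character.
\end{abstract}
\maketitle

\section{Introduction}

A central division algebra of finite dimension is a \emph{crossed product}
when it has a maximal subfield that is a Galois extension of the center.
Amitsur \cite{Am} showed that noncrossed products exist, and Brussel
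\cite{Br1,Br2} found them over $\ktt$ for global fields $k$.

Brussel's examples are described through Witt's theorem \cite{Wi}, which gives
an embedding
\[ \Br(k)\oplus X(k)\hookrightarrow\Br(\ktt). \]
Here $X(k)$ is the character group of the absolute Galois group of $k$, and a
character $\chi$ is sent to the cyclic algebra $(\chi,t)$. Hanke and Sonn
\cite{HS} studied the division algebras of a given index in a \emph{fiber}
$\Br(k)+\chi$. They found two alternatives:
\begin{enumerate}
\item[(I)] each of these algebras is a crossed product;
\item[(II)] the noncrossed products among them have density $1$.
\end{enumerate}
Their main theorem decides between the two by explicit bounds $b_p(\chi)$ on
the prime powers in the index. Hanke, Neftin and Sonn \cite{HNS} later gave a
simpler and more general proof that separating bounds exist, but that argument
does not compute them.

The computation in \cite{HS} is hardest at $p=2$. There the upper bound is
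split into several cases. The lower bound for ``exceptional'' characters uses
Neukirch's theory of embedding problems with local prescription, a family of
metacyclic $2$-groups, and a cohomology calculation for the dual of the kernel.
We replace these parts by two direct arguments. The upper bound comes from
computing one commutator subgroup at different primes. The exceptional lower
bound comes from dividing $\chi$ in two stages, first over $k$ and then over a
quadratic extension, with a quadratic twist in between.

Both arguments apply to a slightly larger class of exceptional characters than
the one in \cite{HS}. For the additional characters \emph{the theorem as stated
in \cite{HS} is false}; Section~\ref{sec:ex} gives an example over
$\Q(\sqrt{-14})$. We prove the correct statement for these characters, and the
original statement for all others. All comparisons refer to the arXiv version
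of \cite{HS}; we have not compared the journal text.

The framework of Galois covers, the density count, and the idea of comparing
tame decomposition groups are taken from \cite{HS}, which builds on \cite{Br1}.
The use of one prime for each Frobenius element appears in \cite{HNS}. The
non-exceptional lower bound follows Hanke \cite{Ha1}. We include proofs of all
these steps. From the theory of division algebras over $\ktt$ we quote, as
\cite{HS} does, only the index formula and Brussel's Lemma.

\section{Notation and Statement of Results}

For a field $k$, we take the characters in $X(k)$ to be continuous with values
in $\Q/\Z$. A character $\chi$ of order $|\chi|$ cuts out a cyclic extension
$k(\chi)/k$ of degree $|\chi|$. Restriction to an extension $F/k$ is written
$\chi^F$, and likewise for Brauer classes. We write $\mu_\ell$ for the group of
$\ell$-th roots of unity, $\zeta_\ell$ for a generator, $\mu_\ell(k)$ for
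$\mu_\ell\cap k$, and $i$ for $\zeta_4$. For a prime number $p$, let
$p^{s_p(\chi)}$ be the number of roots of unity of $p$-power order in
$k(\chi)$, and define the \emph{height}
\[ \hp{p}(\chi)=\sup\{r : \chi\in p^rX(k)\}. \]
If $k(\chi)$ has index $p^r$ in a cyclic extension of $k$, then
$\hp{p}(\chi)\ge r$. The height is infinite if $p\nmid|\chi|$. It is also
infinite if $p=\charak k$, because then $H^2(k,\Z/p)=0$ \cite[II, \S2.2]{Se}.

\begin{defn}\label{def}
a) Let $h=\hp{2}(\chi)$. We call $\chi$ \emph{exceptional} if $k$ is a number
field, $h<\infty$, and there is a quadratic extension $F/k$ with
\[ F\subseteq k(\chi)\cap k(\mu_{2^{h+1}})
   \quad\text{and}\quad \hp{2}(\chi^F)>h. \]
b) Put $b_p(\chi)=\hp{p}(\chi)+s_p(\chi)+1$ if $p=2$ and $\chi$ is exceptional,
and $b_p(\chi)=\hp{p}(\chi)+s_p(\chi)$ in all other cases.
\end{defn}

The exceptional characters of \cite[Definition 2.1]{HS} are exactly those with
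$F=k(i)$. So the bounds here agree with those of \cite{HS} unless $p=2$ and
$\chi$ is exceptional with $F\neq k(i)$. By Lemma~\ref{lem:special}, this can
happen only when $i\notin k(\chi)$ and $k$ is a number field in Wang's special
case. It never happens over $\Q$ or over a function field.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $k$ be a global field and $\chi\in X(k)$. Every index in the fiber
$\Br(k)+\chi$ is a multiple of $|\chi|$. Fix $m=\prod p^{n_p}$ and consider the
division algebras of index $|\chi|m$ in this fiber.

\textup{(i)} If $n_p\le b_p(\chi)$ for every prime $p$ dividing $|\chi|$, all of
them are crossed products.

\textup{(ii)} If $n_p>b_p(\chi)$ for some prime $p$ dividing $|\chi|$, there are
noncrossed products among them, and these have natural density $1$.
\end{theorem}

The density is that of \cite{HS} and is recalled in Section~\ref{sec:density}.
The proof is complete at the end of that section, apart from one construction
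for exceptional characters, which is given in Section~\ref{sec:except}.

\section{Preliminaries}

\subsection*{Local fields}

Consider a finite Galois extension of a non-archimedean local field with $q$
elements in its residue field. The wild inertia group is normal, and its order
is a power of the residue characteristic. Modulo this subgroup, the Galois
group is generated by a generator $x$ of inertia and a Frobenius lift $y$.
These satisfy
\begin{equation}\label{eq:tame}
 yxy^{-1}=x^q,\qquad\text{and hence}\qquad \gen{x,y}'=\gen{x^{q-1}},
\end{equation}
where the prime denotes the commutator subgroup.

\begin{lemma}[cf.\ {\cite[\S1]{Ha1}}]\label{lem:rad}
Let $L/k$ be a cyclic extension of non-archimedean local fields and
$p\neq\charak k$. Some $a\in k^*$ is not a $p$-th power in $L$. For any such
$a$ we have $[L(a^{1/p^n}):L]=p^n$ whenever $\mu_{p^n}\subset L$.
\end{lemma}
\begin{proof}
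If $\mu_p\not\subset k$, take a uniformizer. Each of its $p$-th roots generates
a non-normal extension of $k$, so none lies in $L$. If $\mu_p\subset k$, a
uniformizer and a generator of the $p$-power roots of unity in $k$ are
independent in $k^*/k^{*p}$. Their $p$-th roots generate a non-cyclic
extension, so they cannot both lie in $L$. The last assertion is Kummer theory.
\end{proof}

\subsection*{Global fields}

Let $k$ be a global field and $v$ a prime of $k$. We write $\chi_v$ for the
restriction of $\chi$ to $k_v$, and $M_v$ for a completion above $v$ of a
Galois extension $M/k$. For finite $v$, the absolute norm is $N(v)$. We use
weak approximation and Chebotarev's theorem freely.

A class in $\Br(k)$ is determined by its Hasse invariants. These may be any
elements of $\Q/\Z$, almost all zero and with sum zero, that have order at most
$2$ at real primes and vanish at complex primes. The index is the least common
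multiple of their orders, and extension of scalars multiplies them by the local
degrees.

We need three forms of the following theorem
\cite[Ch.~X, Theorems 1 and 5]{AT}. Part (a) is the weak form, which has no
special case; see also the introduction of \cite{Ha1}.

\begin{GW}
Let $S$ be a finite set of primes of $k$.

\textup{(a)} For $v\in S$ let $d_v$ divide $p^n$, with $d_v\le[\C:k_v]$ if $v$
is archimedean. Then some $\lambda\in X(k)$ has $p^n\lambda=0$ and
$|\lambda_v|=d_v$ for all $v\in S$.

\textup{(b)} If $k$ is a number field and $k(\mu_{2^n})/k$ is cyclic, then the
map $X(k)[2^n]\to\prod_{v\in S}X(k_v)[2^n]$ on $2^n$-torsion is surjective.

\textup{(c)} Let $k$ be a number field, and let $r\ge2$ be maximal with
$\eta=\zeta_{2^r}+\zeta_{2^r}^{-1}\in k$. The elements of $k^*$ that are
$2^n$-th powers in every $k_v$ form the group $k^{*2^n}$, except in the
\emph{special case}: $n>r$, and $k(\mu_{2^{r+1}})/k$ is biquadratic with all
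local degrees at most $2$. In that case they form the group
$k^{*2^n}\cup(2+\eta)^{2^{n-1}}k^{*2^n}$.
\end{GW}

\section{The Height}

In this section $k$ is a number field. Class field theory identifies $X(k_v)$
and $X(k)$ with the continuous characters of finite order of $k_v^*$ and of the
id\`ele class group. Restriction becomes composition with the norm, and
$\chi(x)=\sum_v\chi_v(x_v)$ for an id\`ele $x$.

Both $k_v^*$ and the id\`ele class group are products of a compact group with
$\Z$ or $\R$. By duality, a character of such a group is divisible by $\ell$ if
and only if it kills the $\ell$-torsion. Thus
\begin{align}
\chi_v\in\ell X(k_v)&\iff \chi_v(\mu_\ell(k_v))=0,\label{eq:loc}\\
\chi\in\ell X(k)&\iff \chi(x)=0
   \text{ for all id\`eles $x$ with $x^\ell\in k^*$.}\label{eq:glob}
\end{align}
If $i\in k$ or $n\le2$, the special case does not occur. By
Grunwald--Wang~(c), an id\`ele with $x^{2^n}\in k^*$ then lies in
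$k^*\prod_v\mu_{2^n}(k_v)$. Under either hypothesis, therefore,
\begin{equation}\label{eq:lgp}
\chi\in2^nX(k)\iff\chi_v(\mu_{2^n}(k_v))=0\text{ for all $v$.}
\end{equation}

The next lemma extends \cite[Corollary 9.5]{HS}; compare
\cite[Ch.~X, Theorem 6]{AT}.

\begin{lemma}\label{lem:special}
Let $\chi$ be exceptional, with $h$ and $F$ as in Definition~\ref{def}. Put
$s=s_2(\chi)$, $\zeta=\zeta_{2^s}$ and $E=k(\mu_{2^{h+1}})$.
\begin{enumerate}
\item[a)] $\chi_v$ kills $\mu_{2^{h+1}}(k_v)$ for every $v$.
\item[b)] $E/k$ is biquadratic with all local degrees at most $2$, and
$k(\mu_{2^h})=k(i)$.
\item[c)] Either $F=k(i)$ and $s=h$, or $F\neq k(i)$ and $s=1$. In both cases
$\zeta\in F$, $N_{F/k}\zeta=1$ and $E=F(\sqrt\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) If $\mu_{2^{h+1}}\subset k_v$, then $F\subset k_v$, so $\chi_v$ is divisible
by $2^{h+1}$. Otherwise $\mu_{2^{h+1}}(k_v)=\mu_{2^h}(k_v)$, and divisibility
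by $2^h$ suffices.

b) By \eqref{eq:glob} there is an id\`ele $x$ with $\chi(x)\ne0$ and
$a=x^{2^{h+1}}\in k^*$. By a), $\chi$ takes the same value on every id\`ele
whose $2^{h+1}$-th power is $a$. Hence $a\notin k^{*2^{h+1}}$, and we are in the
special case, with $h\ge r$. After multiplying $x$ by an element of $k^*$ we
have $a=(2+\eta)^{2^h}$.

If $h>r$, then Grunwald--Wang~(c) with $n=h$ gives an id\`ele $y$ with
$y^{2^h}=(2+\eta)^{2^{h-1}}$. Then $\chi(x)=\chi(y)=0$ by \eqref{eq:glob}, a
contradiction. So $h=r$, which gives the assertion on $E$ and shows
$i\notin k$. As $\zeta_{2^h}$ is a root of $T^2-\eta T+1$, it generates $k(i)$
and has norm $1$.

c) The cyclic extension $k(\chi)/k$ does not contain $E$, and $F$ is its only
quadratic subextension. This gives the values of $s$. Thus $\zeta=\zeta_{2^h}$
in the first case and $\zeta=-1$ in the second, and the rest follows.
\end{proof}

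\section{An Example}\label{sec:ex}

Let $k=\Q(\sqrt{-14})$ and let $\chi$ be the character of $K=k(\sqrt{-2})$. The
quadratic subfields of $K$ are generated by $\sqrt{-14}$, $\sqrt{-2}$ and
$\sqrt7$. Hence $i\notin K$ and $s_2(\chi)=1$. We claim that $\hp{2}(\chi)=2$.

Since $-7$ is a $2$-adic square, $k$ has a single prime $v$ above $2$, and
$k_v=\Q_2(\sqrt2)$. The character $\chi$ is unramified at all other primes. If
an id\`ele $x$ is a unit at all odd primes, then $\chi(x)$ is therefore the
Hasse invariant of $(-2,x_v)$ over $k_v$. This equals the invariant of
$(-2,N_{k_v/\Q_2}x_v)$ over $\Q_2$.

Now $\mu_4(k_v)=\{\pm1\}$ consists of elements of norm $1$, so $\chi\in4X(k)$
by \eqref{eq:lgp}. On the other hand, each completion of $k$ contains one of
$\sqrt2$, $\sqrt{-2}$, $1+i$. So there is an id\`ele with $x^8=16$ and
$x_v=\sqrt2$. The algebra $(-2,-2)$ is not split over $\Q_2$, whence
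$\chi(x)\ne0$ and $\chi\notin8X(k)$. This proves the claim.

Since $K\subset k(\mu_8)$ and $\chi^K=0$, the character is exceptional with
$F=K$, and $b_2(\chi)=4$. By Theorem~\ref{thm:main}(i), every division algebra
of index $32$ in $\Br(k)+\chi$ is a crossed product. The bound in \cite{HS} is
$3$, and \cite[Theorem 2.2(ii)]{HS} asserts that the noncrossed products have
density $1$ among these same algebras.

The error lies in the last step of the proof of \cite[Proposition 7.6]{HS}. In
this example, that step requires a prime of $k$ inert in both $K$ and $k(i)$ to
remain inert in $K(i)/K$. This is impossible, as $K(i)/k$ is biquadratic.

\section{Brussel's Lemma and Galois covers}

From now on $k$ is a global field, $\chi\in X(k)$ and $K=k(\chi)$. An
\emph{$m$-cover} is a Galois extension $M/k$ with $M\supseteq K$ and $[M:K]=m$.
For $\alpha\in\Br(k)$, Nakayama's formula \cite{Na} reads
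\begin{equation}\label{eq:ind}
 \ind(\alpha+\chi)=|\chi|\cdot\ind\alpha^K .
\end{equation}
This is the first assertion of Theorem~\ref{thm:main}. The following criterion
is \cite[Corollary, p.~381]{Br1}; for arbitrary characteristic see
\cite[Corollary 5]{Ha2}.

\begin{BL}
Let $m=\ind\alpha^K$. The division algebra in the class $\alpha+\chi$ is a
crossed product if and only if some $m$-cover splits $\alpha$.
\end{BL}

An $m$-cover $M$ has \emph{full local degree} at a finite prime $v$ of $k$ if
$[M_v:K_v]=m$. At an archimedean prime we require instead that $m$ be odd or
$M_v=\C$. Write $m=\prod p^{n_p}$. We shall prove two theorems on covers.

\begin{theorem}\label{thm:lower}
If $n_p\le b_p(\chi)$ for all $p$, then for each finite set $S$ of primes of
$k$ some $m$-cover has full local degree at all primes of $S$.
\end{theorem}

Part (i) of Theorem~\ref{thm:main} follows. Indeed, $b_p(\chi)=\infty$ for
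$p\nmid|\chi|$. If $\ind\alpha^K=m$ and $S$ contains the primes with
$\inv_v\alpha\ne0$, then such a cover splits $\alpha$.

For the second theorem fix $p\neq\charak k$, and put $n=n_p$ and
\[ \Gamma=\Gal(K(\mu_{p^n})/k). \]
This group is abelian. For $g\in\Gamma$, let $P_g$ be the set of finite primes
$v$ of $k$ with $p\nmid N(v)$ that are unramified in $K(\mu_{p^n})$ and have
Frobenius element $g$. Each $P_g$ is infinite.

\begin{theorem}\label{thm:upper}
If an $m$-cover has full local degree at some prime of each $P_g$, then
$n\le b_p(\chi)$.
\end{theorem}

Part (ii) of Theorem~\ref{thm:main} is deduced from this in
Section~\ref{sec:density}.

\section{Proofs}

In Theorem~\ref{thm:lower} we may take $m=p^n$, since a compositum of covers of
coprime degrees has full local degree wherever the factors do. We may also
assume that $S$ contains a finite prime and no complex prime. The following
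proposition then leaves only the case of exceptional $\chi$ with $p=2$ and
$n=b_2(\chi)$, which is Proposition~\ref{prop:except}. The argument is from
\cite{Ha1}, where its first half is credited to Sonn.

\begin{prop}\label{prop:ordinary}
If $n\le\hp{p}(\chi)+s_p(\chi)$, some $p^n$-cover has full local degree at all
primes of $S$.
\end{prop}
\begin{proof}
Write $n=n'+n''$ with $0\le n'\le\hp{p}(\chi)$ and $0\le n''\le s_p(\chi)$.
Choose $\psi\in X(k)$ with $p^{n'}\psi=\chi$. Put $d_v=p^{n'}$ for finite $v$
and $d_v=\gcd(2,p^{n'})$ for real $v$. By Grunwald--Wang~(a) there is a
character killed by $p^{n'}$ whose local order at $v\in S$ is $1$ if $d_v$
divides $|\psi_v|$, and $d_v$ otherwise. After adding it to $\psi$, each $d_v$
divides $|\psi_v|$. The field $L=k(\psi)$ satisfies
$[L_v:K_v]=\gcd(p^{n'},|\psi_v|)$, so it is a $p^{n'}$-cover with full local
degree on $S$.

If $n''>0$, then $p\ne\charak k$ and $\mu_{p^{n''}}\subset K$. By
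Lemma~\ref{lem:rad} and weak approximation, choose $a\in k^*$ that is not a
$p$-th power in $L_v$ for any finite $v\in S$ and is negative at the real
$v\in S$. Then $L(a^{1/p^{n''}})$ is the required cover.
\end{proof}

For the upper bound we use an elementary fact: given two cyclic quotients of a
finite abelian group, some element maps to a generator of both. It suffices to
check this for each Sylow subgroup. There the elements that fail to generate a
nontrivial cyclic quotient form a proper subgroup, and no group is a union of
two proper subgroups.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $h=\hp{p}(\chi)$ and $s=s_p(\chi)$, and suppose $n>h+s$. We must show that
$p=2$, that $n=h+s+1$, and that $\chi$ is exceptional.

Let the cover $M$ have full local degree at $v_g\in P_g$. Put $q_g=N(v_g)$, so
that $g$ acts on $\mu_{p^n}$ as the $q_g$-th power. Write $G=\Gal(M/k)$ and
$A=\Gal(M/K)$, and let $K^g$ be the fixed field of $g$ in $K$. Full local
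degree means that the decomposition group of a prime above $v_g$ is
$D_g=\Gal(M/K^g)$. Its inertia group $I_g$ lies in $A$.

Apply \eqref{eq:tame} to $D_1=A$. Since $q_1\equiv1\pmod{p^n}$ and $|A|=m$, the
order of $A'$ is prime to $p$. So the maximal abelian $p$-extension of $K$ in
$M$ has degree $p^n$. It is Galois over $k$ and has full local degree at each
$v_g$, and we replace $M$ by it. Now $A$ is abelian of order $p^n$, and each
$v_g$ is tame.

Fix $g_0\in\Gamma$ that is trivial on $K$ but not on $\mu_{p^{s+1}}$. For every
$g\in\Gamma$ we have
\begin{align}
 D_g'&=I_g^{\,q_g-1},\label{eq:A}\\
 |I_g\cap I_{gg_0}|&\le p^s,\label{eq:B}\\
 \log_p[A:I_g]&\le\hp{p}(\chi^{K^g}).\label{eq:C}
\end{align}
The first is \eqref{eq:tame}. For the second, Frobenius lifts at $v_g$ and
$v_{gg_0}$ agree on $K$, so they act in the same way on $A$. Hence the cyclic
group $I_g\cap I_{gg_0}$ is killed by $q_g-q_{gg_0}$, which is not divisible by
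$p^{s+1}$. The third holds because the fixed field of $I_g$ is cyclic over
$K^g$.

Call $g$ \emph{primitive} if $K^g=k$. Then $gg_0$ is also primitive, and by
\eqref{eq:C},
\begin{equation}\label{eq:D}
 D_g=G\quad\text{and}\quad |I_g|\ge p^{n-h}\ge p^{s+1}
 \qquad\text{for primitive $g$.}
\end{equation}

\emph{Step 1: $k(\mu_{p^n})/k$ is not cyclic.}
Suppose it is, and choose a primitive $g$ that generates its Galois group. Let
$T=K\cap k(\mu_{p^n})$ and $d=[T:k]$. Some element of $\Gamma$ fixes
$\mu_{p^n}$ and generates $\Gal(K/T)$, so $\Gal(M/T)$ is abelian by
\eqref{eq:A}. Thus the $d$-th power of a Frobenius lift at $v_g$ centralizes
$I_g$, and \eqref{eq:D} gives $q_g^d\equiv1\pmod{p^{s+1}}$. So $\mu_{p^{s+1}}$
lies in the fixed field of $g^d$ in $k(\mu_{p^n})$, which is $T\subseteq K$.
This contradicts the definition of $s$.

It follows that $k$ is a number field, $p=2$ and $s\ge1$. Moreover
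$\Gal(k(\mu_{2^n})/k)$, as a non-cyclic subgroup of $(\Z/2^n)^*$, contains
$-1$. In particular $i\notin k$. For the rest of the proof fix a primitive $g$
with $g(i)=-i$, that is, with $q_g\equiv-1\pmod4$.

\emph{Step 2: $n=h+s+1$.}
By \eqref{eq:A} we have $I_g^2=G'\subseteq I_g\cap I_{gg_0}$. Hence
$|I_g|\le2^{s+1}$ by \eqref{eq:B}. Comparison with \eqref{eq:D} gives
\[ n=h+s+1,\qquad |I_g|=2^{s+1},\qquad |G'|=2^s. \]

\emph{Step 3: $K\cap k(\mu_{2^{h+1}})$ contains a quadratic extension $F/k$.}
Otherwise this intersection is $k$, and some primitive $f$ fixes
$\mu_{2^{h+1}}$. Since $G'\ne1$, \eqref{eq:A} gives $|I_f|\ge2^{h+1}|G'|=2^n$,
so $I_f=A$. Then $|I_{fg_0}|\le2^s$ by \eqref{eq:B}, contrary to \eqref{eq:D}.

\emph{Step 4: $\hp{2}(\chi^F)>h$.}
Since $\mu_{2^s}\subset K$, the group $\Gal(k(\mu_{2^s})/k)$ is a cyclic
subgroup of $(\Z/2^s)^*$. It contains $-1$, so it is $\{\pm1\}$. Hence
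$q_g^2\equiv1\pmod{2^{s+1}}$. With $x,y$ as in \eqref{eq:tame} at $v_g$, this
shows that $\Gal(M/F)=\gen{x,y^2}$ is abelian. Now take $f=g^2g_0$. Then
$K^f=F$ and $q_f\not\equiv1\pmod{2^{s+1}}$, so $|I_f|\le2^s$ by \eqref{eq:A}.
Finally \eqref{eq:C} gives $\hp{2}(\chi^F)\ge n-s=h+1$.
\end{proof}

\section{Density in the Brauer group}\label{sec:density}

Let $S_x$ be the set of finite primes of $k$ with $N(v)\le x$. For
$B\subseteq\Br(k)$, let $B_x$ consist of the classes in $B$ whose invariants
vanish outside $S_x$. The \emph{natural density} of a subset $C\subseteq B$ is
$\lim_{x\to\infty}|C_x|/|B_x|$. In Theorem~\ref{thm:main}, $B$ is the set of
$\alpha$ with $\ind(\alpha+\chi)=|\chi|m$, and $C$ is the subset that gives
noncrossed products. The count below is that of \cite[\S8]{HS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Suppose $n_p>b_p(\chi)$. The height is then finite, so $p\ne\charak k$ and the
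sets $P_g$ are defined. Put $f_v=[K_v:k_v]$ and
$Y=\{\alpha\in\Br(k):m\alpha^K=0\}$. Let $Z$ be the set of $\alpha\in Y$ such
that each $P_g$ contains a prime $v$ at which $\inv_v\alpha$ has order $mf_v$.

For $\alpha\in Z$, the class $\alpha^K$ has local index $m$ above these primes.
So $\ind\alpha^K=m$, and an $m$-cover splitting $\alpha$ would have full local
degree at all of them. Theorem~\ref{thm:upper} excludes this. By \eqref{eq:ind}
and Brussel's Lemma,
\[ Z\subseteq C\subseteq B\subseteq Y. \]

Fix a finite prime $v_0$ inert in $K$, so that every $f_v$ divides
$f_{v_0}=|\chi|$. Let $x\ge N(v_0)$ and $S_x'=S_x\setminus\{v_0\}$. Solving the
sum relation for the invariant at $v_0$ gives
\[ Y_x\cong\prod_{v\in S_x'}\tfrac1{mf_v}\Z/\Z . \]
In each factor the generators make up a proportion of at least $1/(m|\chi|)$.
Therefore
\[ 1-\frac{|Z_x|}{|Y_x|}\le
   \sum_{g\in\Gamma}\Bigl(1-\frac1{m|\chi|}\Bigr)^{|P_g\cap S_x'|}. \]
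The right side tends to $0$ because each $P_g$ is infinite. Hence $C$ is
nonempty and has density $1$ in $B$.
\end{proof}

\section{Proofs (exceptional case)}\label{sec:except}

Let $\chi$ be exceptional, and keep the notation $h,s,F,E,\zeta$ of
Lemma~\ref{lem:special}. As before, $S$ is a finite set of primes of $k$ that
contains a finite prime and no complex prime.

\begin{prop}\label{prop:except}
Some $2^{h+s+1}$-cover has full local degree at all primes of $S$.
\end{prop}
\begin{proof}
Let $\tau$ generate $\Gal(F/k)$ and put $j=h+1-s$. Thus $(j,s)=(1,h)$ if
$F=k(i)$, and $(j,s)=(h,1)$ otherwise. We look for $\omega\in X(k)$ and
$\phi\in X(F)$ with
\begin{equation}\label{eq:two}
 2^j\omega=\chi,\qquad 2^s\phi=\omega^F.
\end{equation}
Given such a pair, let $M=F(\phi,\tau\phi)$, which is Galois over $k$. We have
$2^{h+1}\phi=\chi^F$ and $2^s(\phi-\tau\phi)=0$. So $M$ contains $K$, and
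\begin{equation}\label{eq:deg}
 [M:K]\le2^{h+1}\cdot2^s.
\end{equation}
We first give local solutions of \eqref{eq:two} on $S$ that force full local
degree. Then we realize them globally.

\emph{Step 1: local solutions.}
Let $v\in S$ be real. Then $\chi_v=0$ by Lemma~\ref{lem:special}a), so $v$
splits in $F$. Take $\omega_v=0$, and take $\phi_w\ne0$ at both primes $w\mid v$.
This forces $M_v=\C$.

Let $v\in S$ be finite. By Lemma~\ref{lem:special}a) and \eqref{eq:loc}, there
is $\psi\in X(k_v)$ with $2^{h+1}\psi=\chi_v$. Adding an unramified character
of order $2^{h+1}$ if necessary, we may assume that $2^{h+1}$ divides $|\psi|$.
Then $L=k_v(\psi)$ has degree $2^{h+1}$ over $K_v$. By Lemma~\ref{lem:rad},
choose $a\in k_v^*$ that is not a square in $L$.

If $v$ splits into $w,w'$ in $F$, then $\mu_{2^s}\subset k_v$. Put $c=0$, let
$\kappa\in X(k_v)$ cut out $k_v(a^{1/2^s})$, and take
\[ \omega_v=2^s\psi,\qquad \phi_w=\psi+\kappa,\qquad \phi_{w'}=\psi. \]

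If there is only one prime $w\mid v$ in $F$, then $F_w=E_v$ by
Lemma~\ref{lem:special}b). Let $2^c$ be the number of $2$-power roots of unity
in $k_v$. Then $c\le h$, and $c=1$ if $F=k(i)$. In either case $c\le j$, so
$\mu_{2^{c+s}}\subset F_w$. Let $\kappa\in X(F_w)$ cut out
$F_w(a^{1/2^{c+s}})$. The character $2^s\kappa$ cuts out $F_w(a^{1/2^c})$.
Since $\mu_{2^c}\subset k_v$, it is the restriction of some $\rho\in X(k_v)$
with $2^c\rho=0$. Take
\[ \omega_v=2^s\psi+\rho,\qquad \phi_w=\psi^{F_w}+\kappa. \]
Here $\tau$ acts on $\mu_{2^{c+s}}$ as the $u$-th power, where $u-1$ is an odd
multiple of $2^c$. As $\tau$ is an involution fixing $a$, Kummer theory gives
$\tau\kappa=u\kappa$.

In both cases \eqref{eq:two} holds locally, and $(\phi-\tau\phi)_w$ will be an
odd multiple of $2^c\kappa$. Hence $[M_v(\kappa):M_v]\le2^c$. But
$M_v(\kappa)=L(a^{1/2^{c+s}})$, which has degree $2^{h+1+c+s}$ over $K_v$ by
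Lemma~\ref{lem:rad}. So $[M_v:K_v]\ge2^{h+s+1}$. In view of \eqref{eq:deg}, any
global solution with these components on $S$ proves the proposition.

\emph{Step 2: the character $\omega$.}
Since $j\le h$, we have $\chi\in2^jX(k)$ and $k(\mu_{2^j})\subseteq k(i)$. By
Grunwald--Wang~(b), we can adjust a solution of $2^j\omega=\chi$ so that it has
the prescribed components on $S$.

Apply \eqref{eq:lgp} over $F$, as we may since $i\in F$ or $s=1$. It says that
$\omega^F\in2^sX(F)$ if and only if $\omega_v(N_{F_w/k_v}\zeta)=0$ for all $v$
and all $w\mid v$. If $v$ does not split in $F$, this norm is $1$. If $v$
splits, the condition is $\omega_v(\zeta)=0$; the two images of $\zeta$ in
$k_v$ are mutually inverse. Let $\Sigma$ be the set of split $v$ with
$\omega_v(\zeta)\ne0$. It is finite, because $\zeta$ is a unit. It is disjoint
from $S$, because $\omega_v\in2^sX(k_v)$ at the split primes of $S$.

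Since $E=F(\sqrt\zeta)$ is biquadratic over $k$, there is $\theta\in k^*$ with
$\theta\in\zeta F^{*2}$. Every $v\in\Sigma$ has the following two properties.
\begin{itemize}
\item $\omega_v(\zeta)=\frac12$. Indeed, either $\zeta=-1$, or $j=1$ and
$2\omega_v(\zeta)=\chi_v(\zeta)=0$.
\item $\theta$ is not a square in $k_v$. Otherwise $E\subset k_v$, so
$\zeta=\xi^{2^j}$ with $\xi\in\mu_{2^{h+1}}(k_v)$, and
$\omega_v(\zeta)=\chi_v(\xi)=0$ by Lemma~\ref{lem:special}a).
\end{itemize}

\emph{Step 3: a quadratic twist.}
Choose a finite prime $v_0\notin S$ that is inert in both $F$ and
$k(\sqrt\theta)$. Consider the Brauer class with invariant $\frac12$ on
$\Sigma$ or on $\Sigma\cup\{v_0\}$, whichever has even size, and invariant $0$
elsewhere. It is split by $k(\sqrt\theta)$, so it is a quaternion class
$(z,\theta)$ with $z\in k^*$. At each prime of $S$, the element $z$ is a local
norm from $k(\sqrt\theta)$. By weak approximation in that field, we can
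multiply $z$ by a global norm so that it becomes a square at every prime of
$S$.

Add to $\omega$ the character of $k(\sqrt z)$. This changes neither $2^j\omega$
nor the components on $S$. At a prime $v$ that splits in $F$, it adds to
$\omega_v(\zeta)$ the value
\[ \inv_v(z,\zeta)=\inv_v(z,\theta), \]
which is $\frac12$ for $v\in\Sigma$ and $0$ otherwise. Hence the new $\omega$
satisfies $\omega^F\in2^sX(F)$.

Finally, since $\mu_{2^s}\subset F$, Grunwald--Wang~(b) over $F$ lets us adjust
a solution of $2^s\phi=\omega^F$ so that it has the prescribed components
above~$S$.
\end{proof}

Theorem~\ref{thm:lower}, and with it Theorem~\ref{thm:main}, is now proved for
all characters.

\end{document}
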